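\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\title{Log transforms on ribbon tori give doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a homotopy $4$-sphere is obtained from $S^4$ by log transforms along a link of ribbon tori if and only if it is the double of a contractible $2$-handlebody.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Nash constructed a family of homotopy $4$-spheres by log transforms, and Akbulut \cite{a} showed that they are all $S^4$. Behind these examples is a general question: which homotopy spheres can log transforms produce? The unknotted torus in $S^4$ was treated by Montesinos \cite{m}, and spun tori by Iwase \cite{i} and Larson \cite{l}. At the other extreme, the exotic spheres announced by OpenAI are obtained by filling the exterior of a link of four tori (see the account in \cite{ap}, which we do not use).

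Here we answer the question for all links of ribbon tori, with arbitrary slopes. The resulting homotopy spheres are exactly the spheres $\Sigma_P$ that Andrews and Curtis \cite{ac} associate to balanced presentations $P$ of the trivial group. The presentation can be read off from the link, and the number of tori needed is the number of relators not of Wirtinger type.

The closest earlier work concerns one torus. Surgery on a tubed sphere is the pochette surgery of Iwase and Matsumoto \cite{im}. Suzuki and Tange \cite{st} identified certain pochette surgeries on ribbon $2$-knots with doubles. The $5$-dimensional point of view goes back to \cite{ac}, and was used recently by Cha and Kim \cite{ck}. The contribution here is the statement for arbitrary links and slopes, its converse, and its extension to knot surgery.

This is a classification of a construction, and it falls short of a standardness theorem. We do not decide whether every $\Sigma_P$ is $S^4$. We show that this open problem is the same as the standardness problem for ribbon log transforms.

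\section{Log transforms and presentations}

All manifolds are smooth and oriented. Let $T\subset X^4$ be a torus with trivial normal bundle. A \emph{log transform} on $T$ removes $\nu T$ and glues in $T^2\times D^2$. It is determined by its \emph{slope}, the primitive class $\sigma\in H_1(\partial\nu T)$ that becomes the meridian. If $T\subset S^4$, then $H_1(S^4-\nu T)=\mathbb Z$, and the absolute value of the image of $\sigma$ is the \emph{multiplicity}.

A link of surfaces in $S^4$ is \emph{ribbon} if it is obtained from a trivial link of $2$-spheres by attaching disjoint tubes. The spheres and tubes of a torus component form a connected graph with one cycle. Choosing a spanning tree in each graph, we can write a ribbon link of $n$ tori as a ribbon link of spheres $S=S_1\cup\dots\cup S_n$ with one more tube on each $S_i$.

A \emph{$2$-handlebody} is a connected handlebody with handles of index at most $2$. If $W$ is a $5$-dimensional $2$-handlebody, then $\pi_1(\partial W)\cong\pi_1(W)$, because the dual handles have index at least $3$.

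\begin{Lem}[cf.\ \cite{ac}]\label{unique}
A balanced presentation $P$ of the trivial group is realized by a unique $5$-dimensional $2$-handlebody $W_P$, up to diffeomorphism. Its boundary $\Sigma_P$ is the double of any $4$-dimensional $2$-handlebody realizing $P$.
\end{Lem}

\begin{proof}
Homotopic links of circles in the $4$-manifold $\#_k S^1\times S^3$ are isotopic, so $P$ determines the attaching circles. Two choices of framings differ by a cellular $2$-cochain with coefficients in $\pi_1SO(3)=\mathbb Z_2$. This cochain is a coboundary, since the complex of $P$ is contractible. Twisting a $1$-handle by the nontrivial loop of rotations changes the framings by the coboundary of the dual $1$-cochain. So the framings do not matter. Finally, if $V^4$ realizes $P$, then so does $V\times I$, whose boundary is the double of $V$.
\end{proof}

A \emph{Wirtinger forest} is a presentation with one generator $x_i$ for each vertex of a finite forest, and one relator $wx_iw^{-1}x_j^{-1}$ for each edge $ij$. Here $w$ is any word, depending on the edge.

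\begin{Lem}\label{forest}
Surgery on a ribbon link $S$ of $n$ spheres gives the boundary of a $5$-dimensional $2$-handlebody $W_S$, whose presentation is a Wirtinger forest with $n$ trees. The generators are meridians of $S$. Every such presentation occurs.
\end{Lem}

\begin{proof}
This is standard. The link bounds disjoint $3$-balls in $B^5$ on which the radial function has a minimum for each trivial sphere, a critical point of index one for each tube, and no other critical points. Let $W_S$ be their exterior. Then $\partial W_S$ is the surgery on $S$. By \cite[\S 6.2]{gs}, $W_S$ has a $1$-handle for each minimum and a $2$-handle for each tube. A tube from the $i$th to the $j$th sphere gives the relator $wx_iw^{-1}x_j^{-1}$, where $w$ is the word read along its core. The cores are arcs in a $4$-manifold, so any words can be realized by disjoint tubes.
\end{proof}

\section{Description of a tubed sphere}

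Let $S\subset X$ be a $2$-sphere with trivial normal bundle, and let $T$ be a torus obtained by attaching a tube to $S$. Write $X_S$ for the surgery of $X$ along $S$.

Write $S=(I\times S^1)\cup(\partial I\times D^2)$, where the two disks are the feet of the tube, and let $S\times\Delta$ be a tubular neighborhood. Since $T$ is orientable, the circle coordinate extends over the tube. Outside $S\times\Delta$ the solid tube has a neighborhood $\beta\times D^2$, where $\beta$ is a band joining the two disks $\partial I\times\Delta$. Let $F=(\partial I\times\Delta)\cup\beta$. This is a disk, and
\[
\Pi=(I\times\Delta\times S^1)\cup(F\times D^2)
\]
is a neighborhood of $S$ and the tube.

Now split $D^2$ into the disk of radius $\frac12$ and the annulus $[\frac12,1]\times S^1$. Then $U=(F\times[\frac12,1])\cup(I\times\Delta)$ is a ball with a $1$-handle attached, that is, a solid torus. Identify $F$ with $F\times\{\frac12\}\subset\partial U$ and rescale the inner disk. We get
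\begin{equation}\label{model}
\Pi=(U\times S^1)\cup_{F\times S^1}(F\times D^2).
\end{equation}
In this description:
\begin{itemize}
\item $T$ is isotopic in $\Pi$ to $C\times S^1$, where $C$ is the core of $U$.
\item $S=\partial(\gamma\times D^2)$, where the arc $\gamma\subset U$ is the core of the $1$-handle, extended radially to $F$.
\item $\partial\Pi=\partial(T_0\times D^2)$, where $T_0=\partial U-\operatorname{int}F$ is a punctured torus.
\end{itemize}

The group $H_1(\partial\nu T)=H_1(\partial U\times S^1)$ has a basis $\mu,\ell,m$. Here $\mu$ is the meridian of $U$, which is also the meridian of $S$ and of $T$. The curve $\ell\subset T_0$ runs once along the tube and closes up along $S$. The \emph{tube circle} $m$ is the $S^1$ factor. It bounds the disk $\mathrm{pt}\times D^2$ in $\Pi-T$.

\begin{Prop}\label{local}
Let $E$ be a compact connected $3$-manifold with torus boundary. Let $X_E$ be obtained from $X$ by replacing $\nu T$ with $E\times S^1$, by any gluing that takes the $S^1$ factor to $\pm m$. Then $X_E$ is the upper boundary of a cobordism obtained from $X_S\times I$ by attaching $5$-dimensional $1$- and $2$-handles.

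In particular, suppose $\gcd(p,q)=1$. Then the log transform with slope $p\mu+q\ell+rm$ is a surgery on $X_S$ along the simple closed curve $p\mu+q\ell\subset T_0$, with some framing.
\end{Prop}

\begin{proof}
The solid torus $U$ is $T_0\times I$ with one $2$-handle attached along $\mu$, and the cocore of this handle is $\gamma$. By \eqref{model},
\[
\partial(U\times D^2)=(T_0\times D^2)\cup\Pi .
\]
So $U\times D^2$ is a cobordism from $T_0\times D^2$ to $\Pi$, relative to the boundary. It consists of one $2$-handle, with belt sphere $S$. Therefore
\[
X_S=(X-\operatorname{int}\Pi)\cup(T_0\times D^2).
\]

The complement of $C$ in $U$ is a collar, so we may take $\nu T=U\times S^1$ after pushing it into the interior of $\Pi$. Reversing the circle factor and the orientation of $E$ if necessary, we may assume that the gluing takes $S^1$ to $+m$. A diffeomorphism of $3$-tori is isotopic to a linear one. Hence the gluing is isotopic to
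\[
\varphi(x,z)=(f(x),g(x)z),
\]
where $f:\partial E\to\partial U$ is a diffeomorphism and $g:\partial E\to S^1$. After a homotopy, $g=1$ on the disk $F'=f^{-1}(F)$.

The same formula, now with $z\in D^2$, identifies $f^{-1}(T_0)\times D^2$ with $T_0\times D^2$. Use it to attach $E\times D^2$ to $X_S\times\{1\}$. The new upper boundary is
\[
(X-\operatorname{int}\Pi)\cup(E\times S^1)\cup(F'\times D^2),
\]
glued by $\varphi$, and this is $X_E$.

The manifold $E$ is connected, and both $f^{-1}(T_0)$ and its complement in $\partial E$ are nonempty. So $E$ is built on $f^{-1}(T_0)\times I$ with $1$- and $2$-handles only. Multiplying these handles by $D^2$ proves the first claim.

If $\gcd(p,q)=1$, then $\sigma=p\mu+q\ell+rm$ and $m$ extend to a basis of $H_1(\partial\nu T)$. So the log transform is of the above form, with $E$ a solid torus whose meridian is sent by $f$ to $p\mu+q\ell$. In this case there is a single $2$-handle, attached along that curve.
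\end{proof}

Fintushel--Stern knot surgery \cite{fs}, with the circle factor glued to $m$, is the case where $E$ is a knot exterior.

\section{Ribbon log transforms are doubles}

\begin{Thm}\label{main}
For a homotopy $4$-sphere $\Sigma$ the following are equivalent.
\begin{enumerate}
\item $\Sigma$ is obtained from $S^4$ by log transforms, with any slopes, on a link of ribbon tori.
\item $\Sigma$ is obtained from $S^4$ by replacing the neighborhoods of the components of a link of ribbon tori with products $E_i\times S^1$, the circle factors being glued to the tube circles.
\item $\Sigma$ is the double of a contractible $2$-handlebody.
\item $\Sigma$ is obtained from $S^4$ by multiplicity one log transforms on a ribbon link whose components are unknotted tori.
\end{enumerate}
Moreover, \emph{(1)} holds for a link of $n$ tori if and only if $\Sigma\cong\Sigma_P$, where $P$ is a Wirtinger forest with $n$ trees together with $n$ further relators.
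\end{Thm}

\begin{proof}
Write a ribbon link $L$ of $n$ tori as a ribbon link of spheres $S$ with one tube on each component. The neighborhoods $\Pi_i$ of Section 2 can be taken disjoint.

\smallskip
\noindent$(1)\Rightarrow(2)$. Let the slopes be $\sigma_i=p_i\mu_i+q_i\ell_i+r_im_i$. The group $H_1(S^4-L)\cong\mathbb Z^n$ is generated by the meridians, and $H_1(\Sigma)=0$ is its quotient by the $n$ classes $\sigma_i$. So these classes form a basis, and each is primitive. The circle $m_i$ bounds a disk in $S^4-L$, so $\sigma_i$ is homologous there to $p_i\mu_i+q_i\ell_i$. Hence $\gcd(p_i,q_i)=1$. As in the proof of Proposition \ref{local}, each log transform is then a replacement of type (2), with $E_i$ a solid torus.

\smallskip
\noindent$(2)\Rightarrow(3)$. By Lemma \ref{forest}, surgery on $S$ gives $\partial W_S$, and $\chi(W_S)=1-n$. Apply Proposition \ref{local} in each $\Pi_i$. We find that $\Sigma=\partial W$, where $W$ is the $2$-handlebody obtained by attaching each $E_i\times D^2$ to $W_S$ along a copy of $T_0\times D^2$. Each attachment changes the Euler characteristic by $\chi(E_i)-\chi(T_0)=1$. So $\chi(W)=1$.

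Also $\pi_1(W)\cong\pi_1(\Sigma)=1$. Thus $W$ has the homotopy type of a simply connected $2$-complex of Euler characteristic one, and it is contractible. Its presentation $P$ is balanced, and $\Sigma\cong\Sigma_P$ is a double by Lemma \ref{unique}.

In case (1), each torus adds exactly one $2$-handle to $W_S$. So $P$ is a Wirtinger forest with $n$ trees together with $n$ further relators. This is one direction of the last assertion.

\smallskip
For the other direction, let $P$ be a presentation of the trivial group consisting of a Wirtinger forest with $n$ trees and relators $R_1,\dots,R_n$. Realize the forest by a ribbon link $S$, using Lemma \ref{forest}. The meridians generate $\pi_1(S^4-S)$, so we may regard each $R_i$ as an element of this group.

Choose disjoint arcs, the $i$th with both ends on $S_i$, such that the $i$th arc closed up along a parallel copy of $S_i$ represents the conjugacy class of $R_i$. Attach an orientable tube along each arc. This gives a ribbon link of $n$ tori with $\ell_i$ freely homotopic to $R_i$. By Proposition \ref{local}, the log transforms with slopes $\ell_i$ give the boundary of $W_S$ with $2$-handles attached along the $R_i$. By Lemma \ref{unique}, this boundary is $\Sigma_P$ whatever the framings are.

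\smallskip
\noindent$(3)\Rightarrow(4)$. Let $\Sigma=\Sigma_P$ with $P=\langle x_1,\dots,x_n\mid R_1,\dots,R_n\rangle$. The matrix of exponent sums is unimodular. After sliding and reorienting $2$-handles, we may assume it is the identity matrix.

Apply the preceding construction to the forest with $n$ vertices and no edges, so that $S$ is the trivial link. Each torus is then an unknotted sphere with a tube attached, so it is unknotted \cite{hk}. The linking number of $\ell_i$ with the $i$th torus is the exponent sum of $x_i$ in $R_i$. So every log transform has multiplicity one.

\smallskip
The implication $(4)\Rightarrow(1)$ is immediate.
\end{proof}

\begin{Cor}
Every homotopy sphere obtained by log transforms on a link of ribbon tori is $S^4$ if and only if the double of every contractible $2$-handlebody is $S^4$. Both statements follow from the stable Andrews--Curtis conjecture.
\end{Cor}

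\begin{proof}
The equivalence is Theorem \ref{main}. Stable Andrews--Curtis moves are realized by handle moves on $W_P$, so $W_P\cong B^5$ when $P$ is trivialized by them \cite{ac}.
\end{proof}

\begin{Cor}
Every homotopy sphere as in \emph{(1)} or \emph{(2)} carries a metric of positive scalar curvature. So a homotopy sphere with no such metric cannot be obtained from ribbon tori by these operations.
\end{Cor}

\begin{proof}
The manifold $\Sigma_P$ is obtained from $S^4$ by surgeries of codimension at least three. Apply the surgery theorem of Gromov and Lawson \cite{gl}.
\end{proof}

\begin{Cor}
Let $S$ be a ribbon $2$-knot with metabelian group, and let $T$ be obtained by attaching any orientable tube to $S$. Then every homotopy sphere obtained by a log transform on $T$ is $S^4$.
\end{Cor}

\begin{proof}
Let $G$ be the knot group and $t$ a meridian. By the proof of Theorem \ref{main}, the homotopy sphere is $\Sigma_P$, where $P$ is the Wirtinger presentation of $G$ with one more relator $R$. This relator generates $H_1(G)$. After inverting it if necessary, $R=at$ in $G$ with $a\in G'$.

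The group $G'$ is abelian, and $1-t$ acts on it surjectively because $H_1(G)=\mathbb Z$. Write $a=(1-t)b$. Then $R=btb^{-1}$ in $G$. So the last $2$-handle is attached to $\partial W_S$ along a circle homotopic, hence isotopic, to the meridian. With one framing this handle gives back $B^5$. By Lemma \ref{unique} the framing does not matter, so $\Sigma_P\cong S^4$.
\end{proof}

A single torus already gives interesting presentations. The relation $xyx=yxy$ is the Wirtinger relation $(xy)x(xy)^{-1}=y$. So by Theorem \ref{main}, the sphere of each Akbulut--Kirby presentation $\langle x,y\mid xyx=yxy,\ x^k=y^{k+1}\rangle$ is a log transform on one ribbon torus. These spheres are standard by Gompf \cite{g}.

\end{document}
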